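\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Uniform unimodality and Stanton-type positivity]{Unimodality and Stanton-type positivity for colored cranks, uniformly in the number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

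\begin{abstract}
Bringmann, Gomez, Rolen, and Tripp proved Stanton's positivity conjectures for the crank. They also obtained analogues for two families $\cA_k$ and $\cB_k$ of cranks for $k$-colored partitions, assuming a unimodality conjecture. We prove that conjecture for all but finitely many pairs $(k,n)$, where $n$ is the size of the partitions. In particular, for every large $k$ it holds in full, and its bounds $n\ge15$ and $n\ge24$ improve to the optimal bound $n\ge5$. Stanton-type positivity follows unconditionally, with finitely many exceptions in total over all numbers of colors, primes, and sizes. We also show that every colored crank with coprime parameters admits a modification like Stanton's for large $n$. These results come from one monotonicity theorem which is uniform in $k$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{The crank and Stanton's conjectures}

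Ramanujan's congruences say that the number $p(n)$ of partitions of $n$ is divisible by $\ell\in\{5,7,11\}$ whenever $24n\equiv1\pmod\ell$. Andrews and Garvan \cite{AG} explained all three with the crank. Writing $(x)_n:=\prod_{j=0}^{n-1}(1-xq^j)$, its generating function is
\[
C(\zeta;q):=\frac{(q)_\infty}{(\zeta q)_\infty(\zeta^{-1}q)_\infty}=:\sum_{n\ge0}\operatorname{crank}_n(\zeta)q^n.
\]
Their theorem states that $\Phi_\ell(\zeta):=1+\zeta+\dots+\zeta^{\ell-1}$ divides $\operatorname{crank}_n(\zeta)$ for these $\ell$ and $n$. Stanton, looking for maps between the crank classes, conjectured that the quotient has non-negative coefficients after a small correction. This is part of the main theorem of Bringmann, Gomez, Rolen, and Tripp.

\begin{Thm}[{\cite[Theorem 1.3]{BGRT}}]\label{T:BGRT}
If $\ell\in\{5,7,11\}$ and $24n\equiv1\pmod\ell$, then
\[
\frac{\operatorname{crank}_n(\zeta)+\zeta^{n-\ell}-\zeta^n+\zeta^{\ell-n}-\zeta^{-n}}{\Phi_\ell(\zeta)}
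\]
is a Laurent polynomial with non-negative coefficients.
\end{Thm}

A Laurent polynomial invariant under $\zeta\mapsto\zeta^{-1}$ is called \emph{symmetric}, and it is then \emph{unimodal} if the coefficient of $\zeta^m$ is non-increasing for $m\ge0$. Theorem~\ref{T:BGRT} rests on the near-unimodality of the crank, due to Ji and Zang \cite{JZ}. Stanton's conjecture for the rank was later proved by Bringmann, Man, and Rolen \cite{BMR}. More recent work treats log-concavity of the rank and crank \cite{MS,MSZ} and Stanton's problem for the $5$-core crank \cite{Xiong}.

\subsection{Colored partitions}

Let $p_k(n)$ count the $k$-colored partitions of $n$, and let $\ell\ge5$ be prime. By \cite{Boylan,LW} (see \cite[Theorem 1.1]{BGRT}), we have $\ell\mid p_k(n)$ if
\begin{equation}\label{E:cong}
\ell\mid k+h,\quad \ell\mid 24n+h,\quad\text{and}\quad
\begin{cases}h\in\{4,8,14\},\ \ell\equiv2\pmod 3,&\text{or}\\ h\in\{6,10\},\ \ell\equiv3\pmod4.\end{cases}
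\end{equation}
Rolen, Tripp, Wagner, and Wilson \cite{RTWW} explained most of these congruences by products of the following kind.

\begin{defn*}
Let $k=2r-\delta\ge3$ with $\delta\in\{0,1\}$, and let $a_1>\dots>a_r>0$ be integers with greatest common divisor $1$. The associated \emph{colored crank} is
\[
\cC_k(a_1,\dots,a_r):=C(1;q)^{r-\delta}\prod_{l=1}^rC(\zeta^{a_l};q)=:\sum_{n\ge0}F_n(\zeta)q^n=:\sum_{m,n}c(m,n)\zeta^mq^n.
\]
We say that it has $a_1-r$ \emph{gaps}.
\end{defn*}

Each $F_n$ is symmetric of degree $na_1$. The families introduced in \cite{BGRT} are
\[
\cA_k:=\cC_k(r+1,r,\dots,3,2)\quad(k\ge3),\qquad
\cB_k:=\cC_k(r+2,r+1,\dots,5,3,2)\quad(k\ge7),
\]
which have one and two gaps, respectively. Assume \eqref{E:cong}. By \cite[Corollary 3.5]{BGRT}, $\Phi_\ell$ divides $[q^n]\cA_k$ if $k$ is even or $h\ne14$, and it divides $[q^n]\cB_k$ if $k$ is odd and $h\in\{6,14\}$. We call the resulting Laurent polynomials
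\[
\frac{[q^n]\cA_k}{\Phi_\ell(\zeta)}\qquad\text{and}\qquad\frac{[q^n]\cB_k}{\Phi_\ell(\zeta)}
\]
the \emph{Stanton quotients}. The colored analogue of Theorem~\ref{T:BGRT} is \cite[Theorem 1.7]{BGRT}. It says that these quotients have non-negative coefficients for $n\ge15$ and $n\ge24$, respectively, provided that the following holds.

\begin{Conj}[{\cite[Conjecture 1.6]{BGRT}}]\label{C:BGRT}
Let $k\ge7$. Then $[q^n]\cA_k$ is unimodal for $n\ge15$, and $[q^n]\cB_k$ is unimodal for $n\ge24$.
\end{Conj}

This was checked in \cite{BGRT} for $k\le20$ and $n\le99$. Unimodality is known for a different statistic, the $k$-crank of Fu and Tang, by work of Zang and Zhang \cite{ZZ}.

\subsection{Results}

Our main theorem shows that unimodality can only fail in a bounded number of coefficients at each end. The bound depends neither on $n$ nor on $k$.

\begin{Thm}\label{T:main}
For every $w\ge0$ there is a positive integer $D=D(w)$ with the following property. For every $k\ge3$ and every $k$-colored crank with at most $w$ gaps,
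\[
c(m,n)>c(m+1,n)\qquad\text{for all } n\ge5 \text{ and } 0\le m\le na_1-D.
\]
\end{Thm}

For $\cA_k$ and $\cB_k$ the ends are easy to control, and we obtain the following.

\begin{Thm}\label{T:uni}
There is an absolute constant $K$ such that $[q^n]\cA_k$ and $[q^n]\cB_k$ are unimodal whenever $n\ge5$ and $\max(k,n)\ge K$. In particular, Conjecture~\ref{C:BGRT} holds for all but finitely many pairs $(k,n)$. The number $5$ is optimal, since for large $k$ neither $[q^4]\cA_k$ nor $[q^4]\cB_k$ is unimodal.
\end{Thm}

Up to finitely many cases, we can then remove from \cite[Theorem 1.7]{BGRT} both the conjectural hypothesis and the lower bounds on $n$.

\begin{Thm}\label{T:stanton}
Only finitely many triples $(k,\ell,n)$ give a Stanton quotient with a negative coefficient. In particular, if $k$ is large, then all Stanton quotients of $\cA_k$ and $\cB_k$ have non-negative coefficients.
\end{Thm}

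It is reported in \cite{BGRT} that positivity typically fails for the original cranks of \cite{RTWW}, and that no simple correction was found. We show that a correction of the shape used in Theorem~\ref{T:BGRT}, where $M(y)=y^\ell-1$, always exists for large $n$. This covers the cranks of \cite{RTWW} with $k\ge3$ once their parameters are divided by their greatest common divisor.

\begin{Thm}\label{T:mod}
For every colored crank and every odd prime $\ell$, there is a polynomial $M\in(y^\ell-1)\Z[y]$ such that
\[
F_n^*(\zeta):=F_n(\zeta)+\zeta^{na_1}M(\zeta^{-1})+\zeta^{-na_1}M(\zeta)
\]
is unimodal for all large $n$. For these $n$, if $\Phi_\ell\mid F_n$, then $F_n^*/\Phi_\ell$ is a Laurent polynomial with non-negative coefficients.
\end{Thm}

\begin{rmk*}
We do not prove Conjecture~\ref{C:BGRT} in its entirety. Our argument uses compactness and gives no numerical value of $K$, so finitely many pairs $(k,n)$ remain undecided.
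\end{rmk*}

When $n$ is small compared with $na_1-m$, we compare $F_n$ with a power of a uniform distribution. Otherwise we model partitions by independent geometric variables, following Fristedt \cite{Fristedt}. Tilting this model in two parameters and reading off consecutive differences from a local limit theorem is the method used by Melczer, Panova, and Pemantle \cite{MPP} for Gaussian polynomials. Here the limit laws need not be Gaussian, one geometric variable may dominate the others, and for odd $k$ the model is signed.

Section~\ref{S:prelim} collects elementary lemmas. Section~\ref{S:est} develops the two methods, and Section~\ref{S:proofs} proves the theorems. We close with some questions in Section~\ref{S:quest}.

\section{Preliminaries}\label{S:prelim}

Let $F$ be a colored crank with at most $w$ gaps. We put
\[
R:=a_1\ge2,\qquad S:=\{\pm a_1,\dots,\pm a_r\},\qquad \Delta:=nR-m,
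\]
so that
\begin{equation}\label{E:prod}
F(\zeta;q)=(q)_\infty^\delta\prod_{\nu\ge1}\prod_{j\in S}\frac1{1-\zeta^jq^\nu}.
\end{equation}
Implied constants may depend on $w$. Thus $k\asymp R$ and $\sum_{j\in S}j^2\asymp R^3$. We write $\|\psi\|$ for the distance from $\psi$ to $2\pi\Z$. Our first lemma is a form of \cite[Lemma 3.1]{BGRT}.

\begin{Lemma}\label{L:quot}
Let $f=\sum c_m\zeta^m$ be symmetric and divisible by $\Phi_\ell$, where $\ell$ is an odd prime. Then every coefficient of $f/\Phi_\ell$ equals $\sum_{j\ge0}(c_{m+j\ell}-c_{m+j\ell+1})$ for some $m\ge0$. If $f$ is unimodal, these coefficients are therefore non-negative.
\end{Lemma}

\begin{proof}
The sum is the coefficient of $\zeta^m$ in $f\cdot(1-\zeta^{-1})/(1-\zeta^{-\ell})=\zeta^{\ell-1}f/\Phi_\ell$. These coefficients are invariant under $m\mapsto\ell-1-m$.
\end{proof}

Next we describe the ends of $F_n$.

\begin{Lemma}\label{L:ends}\leavevmode
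\begin{enumerate}
\item There are integers $\gamma(\Delta)\ge0$, independent of $n$, with $c(nR-\Delta,n)=\gamma(\Delta)$ for $0\le\Delta\le n$. If $R-1\in S$, then $\gamma$ is non-decreasing.
\item If $\{5,\dots,R\}\subset S$ and $n\ge1$, then $c(nR-\Delta,n)$ is non-decreasing for $0\le\Delta\le R-5$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Substitute $\zeta=y^{-1}$ and $q=xy^R$. Then $\zeta^jq^\nu=x^\nu y^{\nu R-j}$ and $c(nR-\Delta,n)=[x^ny^\Delta]F$. For $|j|\le R$ we have $\nu R-j\ge\nu$ unless $(\nu,j)=(1,R)$. Hence $[y^\Delta](1-x)F$ is a polynomial in $x$ of degree at most $\Delta$, and we may take
\[
\sum_{\Delta\ge0}\gamma(\Delta)y^\Delta=\prod_{\nu\ge1}(1-y^{\nu R})^{\delta-1}\prod_{j\in S\setminus\{R\}}(1-y^{\nu R-j})^{-1}.
\]
All factors have non-negative coefficients, and $(1-y)^{-1}$ is one of them if $R-1\in S$. This proves (1). In (2), only the factors $(1-xy^g)^{-1}$ with $0\le g\le R-5$ contribute. So $c(nR-\Delta,n)$ counts the partitions of $\Delta$ into at most $n$ parts.
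\end{proof}

The following lemma absorbs the factor $(q)_\infty$ when $k$ is odd.

\begin{Lemma}\label{L:crank}
Let $C^*(y;q):=(1-yq)C(y;q)$. If $0<|q|<1\le|y|<|q|^{-2}$, then
\[
|C^*(y;q)|\le25\,C^*(|y|;|q|).
\]
\end{Lemma}

\begin{proof}
Summing over $b$ by Euler's identity and then over $a$ by the $q$-binomial theorem gives
\[
(1-q)(1-q^2)\sum_{a,b\ge0}\frac{q^{ab+2a+b}y^{a-b}}{(q)_a(q)_b}=\frac{(q)_\infty}{(yq^2)_\infty(q/y)_\infty}=C^*(y;q).
\]
The terms with $a+b\ge2$ have non-negative coefficients. The negative monomials in the other three terms are $-q$, $-q^2$, $-yq^4$, and $-q^3/y$, each of modulus at most $1$. Hence $|C^*(y;q)|\le C^*(|y|;|q|)+8$. The product gives $C^*(|y|;|q|)\ge(1-|q|)/(1-|q|^3)\ge\frac13$.
\end{proof}

\begin{Lemma}\label{L:trig}
For real $\alpha,\theta$ and integers $A\ge0$,
\[
\sum_{l=0}^A\|\alpha+l\theta\|^2\gg(A+1)\min\left(1,\|\alpha\|^2+A^2\|\theta\|^2\right).
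\]
\end{Lemma}

\begin{proof}
If $A\|\theta\|\le\|\alpha\|/2$, every term is at least $\|\alpha\|^2/4$. Otherwise use $\|\psi\|^2\ge2-2\cos\psi$ and the standard bound $A+1-|\sum_{l=0}^Ae^{il\theta}|\gg(A+1)\min(1,A^2\|\theta\|^2)$.
\end{proof}

A geometric variable on $\{0,1,\dots\}$ with ratio $e^{-\eps}$ has mean $\mu(\eps):=(e^\eps-1)^{-1}$ and variance $v(\eps):=-\mu'(\eps)=(2\sinh\frac\eps2)^{-2}$. We note that
\begin{equation}\label{E:v}
e^{-\eps}\le v(\eps)\le\eps^{-2},\qquad v(\eps')\gg v(\eps)\quad\text{if }0<\eps'\le\eps+O(\min(1,\eps)).
\end{equation}
Let $\chi_\eps$ be the characteristic function of this variable minus its mean. The centered exponential variable of variance $v$ has characteristic function $\chi_v^*(\psi):=e^{-i\sqrt v\psi}/(1-i\sqrt v\psi)$.

\begin{Lemma}\label{L:exp}
With $v=v(\eps)$, we have $|\chi_\eps(\psi)-\chi_v^*(\psi)|\ll v|\psi|^{8/3}$ for all $\eps>0$ and $\psi\in\R$.
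\end{Lemma}

\begin{proof}
Both laws have mean $0$, variance $v$, and third absolute moment $O(v+v^{3/2})$. So the difference is $\ll\min(v\psi^2,(v+v^{3/2})|\psi|^3)$, which suffices for $v\le1$.

Let $v>1$. The integer and fractional parts of an exponential variable of rate $\eps$ are independent, and the former is geometric with ratio $e^{-\eps}$. Thus $\chi^*_{1/\eps^2}(\psi)=\chi_\eps(\psi)+O(\psi^2)$. Since $\eps^{-2}=v+O(1)$ and $|\partial_v\chi_v^*(\psi)|\le\psi^2/2$, the difference in question is $O(\psi^2)$. Finally, $\min(\psi^2,v^{3/2}|\psi|^3)\le v|\psi|^{8/3}$.
\end{proof}

We also use the facts that log-concave probability measures are preserved by linear maps, convolutions, and weak limits, and that an absolutely continuous one has a log-concave density \cite[Chapter 2]{DJ}.

\section{Two general estimates}\label{S:est}

\subsection{Partitions of small size}

The aim of this subsection is the following.

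\begin{Prop}\label{P:small}
There is a constant $D_1=D_1(w)$ such that $c(m,n)>c(m+1,n)$ whenever $\Delta\ge\max(n^{10},D_1)$ and either $n\ge3$, $m\ge R$ or $n\ge5$, $m\ge0$.
\end{Prop}

Let $V_a:=\sum_{|j|\le a}\zeta^j$, $N_n(m):=[\zeta^m]V_R^n$, and $N_n'(m):=N_n(m)-N_n(m+1)$. The sequence $N_n$ is symmetric and log-concave, being a convolution of such sequences.

\begin{Lemma}\label{L:N}\leavevmode
\begin{enumerate}
\item If $n\ge2$ and $R\le m<nR$, then
\[
N_n'(m)\ge\frac{N_n(m)}{n\min(R,\Delta)}\qquad\text{and}\qquad N_n(m)\le\Big(1+\frac n\Delta\Big)N_n(m+1).
\]
\item If $n\ge5$ and $0\le m<R$, then $N_n'(m)\gg(m+1)(2R+1)^{n-3}/n^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $N_n'(m)=N_{n-1}(m-R)-N_{n-1}(m+R+1)$. Differentiating $V_R^n$ gives
\[
mN_n(m)=n\sum_{j=1}^Rj\big(N_{n-1}(m-j)-N_{n-1}(m+j)\big)\le nR^2N_n'(m),
\]
so $N_n(m)\le nRN_n'(m)$. If $\Delta\le R$, then $N_n(m)=\sum_{|j|\le R}N_{n-1}(m-j)$ has at most $\Delta+1\le n\Delta$ non-zero terms, each at most $N_{n-1}(m-R)=N_n'(m)$. This gives the first bound.

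Next, $N_n(m)$ counts the vectors in $\{0,\dots,2R\}^n$ with sum $\Delta$. Choose a coordinate of such a vector, weighted by its value, and lower it by one. This yields $\Delta N_n(m)\le(\Delta-1+n)N_n(m+1)$.

(2) By (1), $N_n'(m)\ge\sum_{x=R}^{R+m}N_{n-1}'(x)\ge(m+1)N_{n-1}(2R)/(nR)$. By unimodality,
\[
N_{n-1}(2R)\ge N_3(2R)\sum_{x=0}^RN_{n-4}(x)\ge\binom{R+2}2\frac{(2R+1)^{n-4}}{2n}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{L:err}
Let $\cE:=n!F_n-V_R^n$. Suppose that $b\in\{1,2\}$, $n\ge2b+1$, $t\ge0$, and $L:=\sum_{g=0}^{2R}e^{-gt}\ge4n^2$. With $\zeta=e^{t+i\theta}$, we have
\[
\int_{-\pi}^\pi|1-\zeta^{-1}|^b|\cE(\zeta)|\,d\theta\ll n^{2b+2}e^{nRt}L^{n-b-2}\log L.
\]
\end{Lemma}

\begin{proof}
Put $X(\zeta):=\sum_{j\in S}\zeta^j-\delta$. Then $\log F=\sum_{\nu,d\ge1}X(\zeta^d)q^{\nu d}/d$, so
\[
n!F_n=\sum_{g=0}^{n-1}\frac{n!}{(n-g)!}\sum_{\nu_1d_1+\dots+\nu_{n-g}d_{n-g}=n}\ \prod_{l=1}^{n-g}\frac{X(\zeta^{d_l})}{d_l}.
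\]
The inner sum has at most $[q^g](1-q)^{-2n}\le(2n)^g$ terms. In each of them at least $n-2g$ of the $d_l$ equal $1$.

Let $X_d:=e^{-dRt}|X(\zeta^d)|$. Then $X_d\le L$. Since $(1-\zeta^{-1})X$ has $O(1)$ terms, all with bounded coefficients, also $|1-\zeta^{-d}|X_d\ll1$. Hence $X_d\ll\min(L,\|d\theta\|^{-1})$ and $\int X_d\,d\theta\ll\log L$.

For $g\ge1$ put $b':=\max(0,b+1-g)$. As $n\ge2b+1$, each product has at least $b'+1$ factors, and at least $b'$ with $d_l=1$. We pair $b'$ of the latter with factors $|1-\zeta^{-1}|$, integrate one further factor, and bound the others by $L$. The terms with $g\ge1$ therefore contribute
\[
\ll e^{nRt}\sum_{g\ge1}(2n^2)^gL^{n-g-b'-1}\log L\ll n^{2b+2}e^{nRt}L^{n-b-2}\log L.
\]
There remains $X^n-V_R^n=(X-V_R)\sum_{l=0}^{n-1}X^lV_R^{n-1-l}$. Here $|X-V_R|\ll e^{Rt}$, and $V_R$ satisfies the same bounds as $X$. These $n$ products are estimated exactly like those with $g=1$.
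\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:small}]
First let $m\ge R$, and define $t\ge0$ by $e^t=N_n(m)/N_n(m+1)$. Lemma~\ref{L:N} gives $t\le n/\Delta$. Since $\Delta/n\le R$, it follows that $L\ge\Delta/(en)\ge4n^2$.

Consider the probability distribution $x\mapsto N_n(nR-x)e^{-xt}L^{-n}$. It is the law of a sum of $n$ non-negative integer variables, each of which is at least $g$ with probability at most $e^{-gt}$ and never exceeds $2R$. So its mean is at most $nL$, and by Markov's inequality its maximum is $\gg1/(nL)$. By log-concavity the maximum is attained at $x=\Delta$. Thus
\[
N_n'(m)\ge\frac{N_n(m)}{n\Delta}\gg n^{-3}e^{\Delta t}L^{n-2}.
\]
Cauchy's formula and Lemma~\ref{L:err} with $b=1$ give
\begin{equation}\label{E:compare}
n!\big(c(m,n)-c(m+1,n)\big)=N_n'(m)+O\big(n^4e^{\Delta t}L^{n-3}\log L\big).
\end{equation}
The ratio of the error to the main term is $\ll n^7L^{-1}\log L\ll\Delta^{-1/5}\log\Delta$.

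Now let $0\le m<R$ and $n\ge5$. Take $t=0$, so that $L=2R+1\ge\Delta/n$. As $\cE$ is symmetric, Lemma~\ref{L:err} with $b=2$ gives
\[
[\zeta^m]\cE-[\zeta^{m+1}]\cE=\frac1\pi\int_{-\pi}^\pi\cE(e^{i\theta})\sin\big((m+\tfrac12)\theta\big)\sin\tfrac\theta2\,d\theta\ll(m+1)n^6L^{n-4}\log L.
\]
By Lemma~\ref{L:N}(2), the ratio of this to $N_n'(m)$ is $\ll n^8L^{-1}\log L\ll\Delta^{-1/10}\log\Delta$. Both ratios are less than $1$ once $\Delta\ge D_1$.
\end{proof}

\subsection{A local limit theorem}\label{SS:llt}

In this subsection we consider a sequence of colored cranks, each with at most $w$ gaps and with the same $\delta$, such that
\[
\text{(I) the crank is fixed,}\qquad\text{or}\qquad\text{(II) }R\to\infty.
\]
Each term of the sequence comes with parameters $s>0$ and $t\ge0$. Limits are taken along the sequence, estimates hold for all late terms, and implied constants may depend on the sequence. Put
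\[
u:=s-Rt,\qquad I:=\lceil1/s\rceil,\qquad J:=\min(R,\lceil1/t\rceil),\qquad T:=IJe^{-u},
\]
where $J=R$ if $t=0$. For $x=(\nu,j)$ with $\nu\ge1$ and $|j|\le R$, let
\[
E_x:=(\nu-1)s+(R-j)t,\qquad\eps_x:=\nu s-jt=u+E_x,\qquad v_x:=v(\eps_x).
\]
Summing geometric series gives, for any $s$ and $t$,
\begin{equation}\label{E:count}
\sum_xe^{-E_x/2}\ll IJ.
\end{equation}
We assume that
\begin{equation}\label{E:H}
t\to0,\qquad T\to\infty,\qquad IJ\le T^{O(1)}.
\end{equation}
With $x_0:=(1,R)$, we also assume that we are in one of two settings.
\begin{itemize}
\item[(a)] We have $u>0$ and $t=O(u)$. Here we set $G:=F$ and $\cX:=\N\times S$.
\item[(b)] We have $|u|\le t/2$. Here we set $G:=(1-\zeta^Rq)F$ and $\cX:=(\N\times S)\setminus\{x_0\}$, and we define $v_{x_0}:=v(t)$ instead.
\end{itemize}
In both settings $t\le s$ and $Rt<2s$. Moreover $\eps_x\gg|u|+t$, except possibly for $x=x_0$ in (b). By \eqref{E:H}, $s\to0$ in case (I) and $J\to\infty$ in case (II).

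For real $\alpha,\theta$ let $\psi_x:=\nu\alpha+j\theta$ and $\beta:=\alpha+R\theta$, so that $\psi_x=\beta+(\nu-1)\alpha-(R-j)\theta$. Define
\begin{gather*}
Q:=\sum_{x\in\cX}v_x\psi_x^2,\quad\ \widetilde Q:=\sum_{x\in\cX}v_x\|\psi_x\|^2,\quad\ Q_0:=\alpha^2\sum_{\nu\ge1}\nu^2v(\nu s),\quad\ U:=\sum_{\nu\ge1}v(\nu s),\\
\rho:=|\beta|+(I-1)|\alpha|+J|\theta|,\qquad\widetilde\rho:=\|\beta\|+(I-1)\|\alpha\|+J\|\theta\|.
\end{gather*}
The set $\Omega:=\{(\alpha,\theta):|\beta|,|\theta|\le\pi\}$ is a fundamental domain for $2\pi\Z^2$. Let $\cX^+:=\N\times S$ in case (I), and $\cX^+:=\N\times\{-R,\dots,R\}$ in case (II).

\begin{Lemma}\label{L:Q}
The following hold uniformly in $\alpha$ and $\theta$.
\begin{enumerate}
\item The sums $Q$ and $\widetilde Q$ change by at most a bounded factor if they are extended to $\cX^+$, or if any fixed number of their terms is deleted.
\item We have $\widetilde Q\gg T\min(1,\widetilde\rho^{\,2})$ and $Q\gg T\rho^2+JQ_0+J^3U\theta^2$. In case \textup{(I)}, $Q\asymp\alpha^2s^{-3}+\theta^2s^{-2}$.
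\item We have $|\psi_x|\ll\rho(1+E_x)$, and $\sum_{E_x>1}v_x|\psi_x|^b\ll T\rho^b$ for $2\le b\le3$.
\item There is a constant $c>0$ such that $1+\widetilde Q\gg(1+Q)^c$ on $\Omega$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $x=(\nu,j)\in\cX^+$. In case (I) put $y:=(1,0)$. In case (II) put $y:=(0,-1)$ if $j>0$ and $y:=(0,1)$ otherwise. The pairs $\{x',x''\}:=\{x+ly,x+2ly\}$, with $l>0$ odd, are disjoint. As there are at most $w$ gaps, any fixed number of them can be found inside $\cX$ with $l$ bounded. For these pairs \eqref{E:v} gives $v_{x'},v_{x''}\gg v_x$. Indeed, a step changes $\eps_x$ by $s$ in case (I) and by $t$ in case (II), and this is $o(1)$ and $O(|u|+t)$. Since $\psi_x=2\psi_{x'}-\psi_{x''}$, the term of $x$ in either sum is bounded by a constant times the terms of $x'$ and $x''$. This proves the first claim. For the second, choose for each deleted term a pair that was not deleted.

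(2) By (1) we may sum over $\cX^+$. In case (II), keep the terms with $\nu\le I$ and $R-j\le J$. These have $E_x\le3$, so $v_x\gg e^{-u}$. Applying Lemma~\ref{L:trig} in $j$ and then in $\nu$ bounds $\widetilde Q$ as claimed. In case (I), keep the terms with $\nu\le I$ and apply Lemma~\ref{L:trig} for each $j\in S$. This suffices because coprimality gives $\|\theta\|\ll\max_{j\in S}\|j\theta\|\le\|\alpha\|+\max_{j\in S}\|\alpha+j\theta\|$. Since $Q\ge\widetilde Q$ and $Q$ is homogeneous, $Q\gg T\rho^2$ follows.

For $|j|\le J$ we have $|j|t\ll\min(1,s)$, so $v_{(\nu,j)}\gg v(\nu s)$. Summing the identity $\psi_{(\nu,j)}^2+\psi_{(\nu,-j)}^2=2\nu^2\alpha^2+2j^2\theta^2$ gives $Q\gg JQ_0+J^3U\theta^2$. In case (I) this is $\asymp\alpha^2s^{-3}+\theta^2s^{-2}$, and the matching upper bound holds since $\eps_x\gg\nu s$ on $\cX$.

(3) First, $(R-j)|\theta|\le\rho(2+(R-j)t)$. If $I\ge2$, then $|\alpha|\le\rho/(I-1)\le2s\rho$. If $I=1$, then $s\ge1$ and $|\alpha|\le|\beta|+R|\theta|\ll s\rho$. This proves the first bound. The second follows from \eqref{E:count}, as $v_x\ll e^{-u-E_x}$ for $E_x>1$.

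(4) On $\Omega$ we have $\widetilde\rho\ge\min(1,\rho)$ and $\rho\ll IJ$. This is clear if $I=1$. If $I\ge2$, then $Rt<2$, so $J\ge R/2$ and $|\alpha|\le|\beta|+2J|\theta|\le2\widetilde\rho$, which gives both claims.

If $\rho$ is below a small constant, then $|\psi_x|\le\pi$ whenever $E_x\le1$. So $Q\le\widetilde Q+O(T\rho^2)\ll\widetilde Q$ by (2) and (3). Otherwise $\widetilde Q\gg T$. We have $|u|+t\ge\max(t,s/R)\ge1/(IJ)$, so $v_x\ll(IJ)^2$. Then (3), \eqref{E:count}, and \eqref{E:H} give $Q\ll(IJ)^5\le T^{O(1)}$.
\end{proof}

For $z=(n,m)\in\Z^2$ put
\[
P(z):=\frac{e^{-sn+tm}\,[q^n\zeta^m]G}{G(e^t;e^{-s})},\qquad\nabla P(n,m):=P(n,m+1)-P(n,m).
\]
Thus $P$ is a possibly signed measure of mass $1$, with mean $\bar z:=(-\partial_s,\partial_t)\log G(e^t;e^{-s})$. Complete the square in $Q$ and normalize accordingly:
\[
Q=\sigma_1^2(\alpha+\lambda\theta)^2+\sigma^2\theta^2,\qquad\eta:=\big(\sigma_1(\alpha+\lambda\theta),\sigma\theta\big),\qquad\Lambda z:=\Big(\frac n{\sigma_1},\frac{m-\lambda n}\sigma\Big).
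\]
Then $Q=|\eta|^2$ and $n\alpha+m\theta=\eta\cdot\Lambda z$. Let $\kappa:=1/(\sigma_1\sigma)$. By Lemma~\ref{L:Q}(2),
\begin{equation}\label{E:sigma}
\sigma^2\gg TJ^2+J^3U.
\end{equation}

\begin{Prop}\label{P:llt}
Let $l\in\{0,1,2\}$.
\begin{enumerate}
\item We have $|\nabla^lP(z)|\ll\kappa\sigma^{-l}$ uniformly in $z$.
\item After passing to a subsequence, there is a log-concave probability density $f\in C^2(\R^2)$, vanishing at infinity and with $f(0)>0$, such that uniformly in $z$
\[
\nabla^lP(z)=\kappa\sigma^{-l}\big((\partial_2^lf)(\Lambda(z-\bar z))+o(1)\big).
\]
\item If $t=0$, then $\partial_2^2f(0,0)<0$, and $\partial_2f(0,y)<0$ for all $y>0$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $\phi:=G(e^{t+i\theta};e^{-s+i\alpha})/G(e^t;e^{-s})$ and $\Pi:=\prod_{x\in\cX}(1+4v_x\sin^2\frac{\psi_x}2)$. If $\delta=0$, then $|\phi|=\Pi^{-1/2}$. If $\delta=1$, let $\Pi_1$ be the part of $\Pi$ with $j=\pm a_1$. Lemma~\ref{L:crank} gives $|\phi|\le25(\Pi/\Pi_1)^{-1/2}$ when applied with $y=\zeta^{a_1}$, and $|\phi|\le25\Pi_1^{-1/2}$ when applied with $y=\zeta^{a_2}$. In either case $|\phi|\ll\Pi^{-1/4}$.

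For fixed $A$, expand $\Pi$ and keep the terms of degree $0$ and $A$. Lemma~\ref{L:Q}(1) gives $\Pi\gg_A1+\widetilde Q^A$. Taking $A$ large, Lemma~\ref{L:Q}(4) yields
\begin{equation}\label{E:dom}
|\phi|\ll(1+|\eta|^2)^{-3}\qquad\text{on }\Omega.
\end{equation}
Now (1) follows from Fourier inversion,
\begin{equation}\label{E:inv}
\nabla^lP(z)=\frac\kappa{4\pi^2}\int_{(\alpha,\theta)\in\Omega}\big(e^{-i\eta_2/\sigma}-1\big)^l\,\phi\,e^{-i\eta\cdot\Lambda z}\,d\eta.
\end{equation}

(2) Fix $\eta$. Then $\rho\ll T^{-1/2}\to0$, so eventually $(\alpha,\theta)\in\Omega$. We have
\begin{equation}\label{E:cf}
\phi\,e^{-i\eta\cdot\Lambda\bar z}=\prod_{x\in\cX}\chi_{\eps_x}(\psi_x)\Big/\prod_{\nu\ge1}\chi_{\nu s}(\nu\alpha)^\delta.
\end{equation}
Lemma~\ref{L:Q}(3) gives $\sum_{x\in\cX}v_x|\psi_x|^{8/3}\ll\rho^{2/3}Q+T\rho^{8/3}\to0$. By Lemma~\ref{L:exp}, the numerator is $\prod_{x\in\cX}\chi_{v_x}^*(\psi_x)+o(1)$.

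In case (II) the denominator tends to $1$, because $Q_0\ll Q/J\to0$. In case (I) we have $\alpha\ll s^{3/2}$, $\theta\ll s$, and $\eps_x\gg\nu s$. Hence
\begin{equation}\label{E:split}
\sum_{x\in\cX,\ \nu\le s^{-1/2}}v_x\nu^2\alpha^2\to0,\qquad\sum_{x\in\cX,\ \nu>s^{-1/2}}v_xj^2\theta^2\to0.
\end{equation}
Also $v_{(\nu,j)}\sim v(\nu s)$ uniformly for $\nu>s^{-1/2}$. So for each $j\in S$ the numbers $v_{(\nu,j)}\psi_{(\nu,j)}^2$ with $\nu>s^{-1/2}$ are uniformly small and have sum $Q_0+o(1)$. Therefore
\begin{equation}\label{E:gauss}
\prod_{\nu>s^{-1/2}}\chi^*_{v_{(\nu,j)}}(\psi_{(\nu,j)})=e^{-Q_0/2}+o(1).
\end{equation}
Likewise $\prod_\nu\chi_{\nu s}(\nu\alpha)=e^{-Q_0/2}+o(1)$, where Lemma~\ref{L:exp} applies because $\sum_\nu v(\nu s)|\nu\alpha|^{8/3}\ll s^{1/3}$. As $Q_0\ll1$, for $\delta=1$ the denominator of \eqref{E:cf} cancels the product \eqref{E:gauss} for one value of $j$.

In all cases, then, \eqref{E:cf} differs by $o(1)$ from the characteristic function at $\eta$ of
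\[
Z:=\sum_{x\in\cX'}\sqrt{v_x}\,(Z_x-1)\Lambda x.
\]
Here $\cX'\subset\cX$ does not depend on $\eta$, and the $Z_x$ are independent standard exponential variables. The vector $Z$ is log-concave and centered, with covariance at most the identity. Along a subsequence it converges weakly to a centered log-concave law. The characteristic function of the limit obeys the bound \eqref{E:dom} on $\R^2$. So the limit has a $C^2$ density $f$ vanishing at infinity. The open convex set $\{f>0\}$ contains the mean $0$. Dominated convergence in \eqref{E:inv}, with $\sigma\to\infty$, gives (2).

(3) For $t=0$ we have $\lambda=0$. In case (II), $v_x|\Lambda x|^2\le1/|S|+R^2/\sum_{j\in S}j^2\to0$, so $f$ is the standard Gaussian density. In case (I), \eqref{E:split} and \eqref{E:gauss} show that the Fourier transform of $f$ is
\[
e^{-c_1\eta_1^2}\prod_{l=1}^r\prod_{\nu\ge1}\Big(1+\frac{c_2^2a_l^2\eta_2^2}{\nu^2}\Big)^{-1}=e^{-c_1\eta_1^2}\prod_{l=1}^r\frac{\pi c_2a_l\eta_2}{\sinh(\pi c_2a_l\eta_2)}
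\]
with $c_1,c_2>0$. The last product belongs to a convolution of logistic laws.

In both cases $y\mapsto f(0,y)$ is even, positive, and log-concave, and it has a positive Fourier transform. The last property gives $\partial_2^2f(0,0)<0$. So $\partial_2\log f(0,y)$ is negative for small $y>0$, and by concavity for all $y>0$.
\end{proof}

\section{Proof of the main results}\label{S:proofs}

\subsection{Proof of Theorem~\ref{T:main}}

Suppose that no $D$ exists. Then there is a sequence of colored cranks with at most $w$ gaps, and of integers $n\ge5$ and $m\ge0$, such that
\begin{equation}\label{E:bad}
c(m,n)\le c(m+1,n),\qquad\Delta\to\infty.
\end{equation}
By Proposition~\ref{P:small} we have $\Delta<n^{10}$ eventually, so $n\to\infty$. We pass to subsequences freely. In particular, we assume that $\delta$ is constant and that (I) or (II) holds.

\medskip\noindent\emph{Step 1: the central range.}
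Suppose that $m=O(R\sqrt n)$. Take $t=0$ and choose $s$ with $kU=n$. Since $\sum_\nu\nu\mu(\nu s)=U$, in setting (a) we have $\bar z=(n,0)$, $\lambda=0$, and $\sigma^2=U\sum_{j\in S}j^2\asymp R^2n$. Moreover $n\asymp RI^2e^{-s}=IT$ and $I\ll\sqrt n$, so $T\gg\sqrt n$. As $J=R\ll\Delta/n<n^9$, condition \eqref{E:H} holds.

We may assume that $m/\sigma\to y\in[0,\infty)$. By symmetry, $2\nabla P(n,m)=\sum_{l=-m}^m\nabla^2P(n,l-1)$. Proposition~\ref{P:llt}(2) now gives
\[
\frac{2\sigma^2\,\nabla P(n,m)}{(2m+1)\kappa}\longrightarrow
\begin{cases}\partial_2f(0,y)/y&\text{if }y>0,\\ \partial_2^2f(0,0)&\text{if }y=0.\end{cases}
\]
This is negative by Proposition~\ref{P:llt}(3), contradicting \eqref{E:bad}. Hence
\begin{equation}\label{E:far}
\frac m{R\sqrt n}\to\infty.
\end{equation}

\medskip\noindent\emph{Step 2: the saddle point.}
On the cone $s>R|t|$ we have $F(e^t;e^{-s})\ge(1-e^{-s+R|t|})^{-1}$, because $(q)_\infty/(e^{a_2|t|}q)_\infty\ge1$ for $q=e^{-s}$. As $0<m<nR$, the function $\log F(e^t;e^{-s})+ns-mt$ tends to infinity at the boundary of the cone and at infinity. At a minimum we have, summing over $x=(\nu,j)\in\N\times S$,
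\begin{equation}\label{E:saddle}
n=\sum_x\nu\mu(\eps_x)-\delta U,\qquad m=\sum_xj\mu(\eps_x),\qquad\Delta=\sum_x(\nu R-j)\mu(\eps_x)-\delta RU.
\end{equation}
Here $u>0$, and $t>0$ since $m>0$. We check \eqref{E:H} for these parameters.

Suppose that $u\le1$, so that $T\asymp IJ$. We have
\begin{equation}\label{E:cost}
\eps_x=\nu u+(\nu R-j)t\ge(\nu R-j)\frac s{2R}.
\end{equation}
Since $\eps\mu(\eps)\le e^{-\eps/2}$ and $R/s\le IJ$, equations \eqref{E:saddle} and \eqref{E:count} give $\Delta\ll(IJ)^2$. Hence $T\to\infty$.

Suppose that $u>1$. Then $I=1$ and $n\ll Je^{-u}=T$, so $T\to\infty$ and $J\to\infty$. The terms with $\nu=1$ and $R-j\le J$ contribute $\gg J^2e^{-u}$ to $\Delta$, whereas $RU\ll Re^{-Rt}e^{-u}\le Je^{-u}$. Thus $\Delta\gg JT$, and $J\ll n^{10}\ll T^{10}$.

In both cases $t\to0$, because $IJ\le\lceil1/t\rceil^2$. This proves \eqref{E:H}.

We record a consequence of \eqref{E:sigma}, valid in either setting:
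\begin{equation}\label{E:bounded}
\text{if }t\sigma=O(1),\text{ then }Rt\to0,\ \ t^2R^3U\ll1,\ \text{ and in case (II) also }u>s/2.
\end{equation}
Indeed, $tJ\ll T^{-1/2}\to0$ forces $J=R$, which gives the first two claims. If $u\le s/2$, then $s\le2Rt\to0$, so $U\gg s^{-2}$ and $t^2R^3U\gg R$. This is impossible in case (II).

\medskip\noindent\emph{Step 3: the case $t=O(u)$.}
We use setting (a), where $\bar z=z:=(n,m)$. Suppose that $t\sigma=O(1)$. Then $u\gg s$, by \eqref{E:bounded} in case (II) and by $t=O(u)$ in case (I). Together with $Rt\to0$, this gives $v_x\ll v(\nu s)$. Pairing $j$ with $-j$ in \eqref{E:saddle}, we get $m\ll tR^3U$ by the mean value theorem, and $n\ge kU$ by the convexity of $\mu$. So $m\ll(R^3U)^{1/2}\ll R\sqrt n$, contrary to \eqref{E:far}.

Hence $t\sigma\to\infty$. The difference $c(m,n)-c(m+1,n)$ is a positive multiple of
\[
(1-e^{-t})P(z)-e^{-t}\nabla P(z)=\kappa t\Big(f(0)+o(1)+O\Big(\frac1{t\sigma}\Big)\Big),
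\]
by Proposition~\ref{P:llt}. This is eventually positive, contradicting \eqref{E:bad}.

\medskip\noindent\emph{Step 4: the case $u=o(t)$.}
Now the factor $(1-\zeta^Rq)^{-1}$ must be treated separately, so we use setting (b). Then $z=\bar z+\mu(u)x_0$, and $c(m,n)-c(m+1,n)$ is a positive multiple of
\[
\Sigma:=\frac1\kappa\sum_{b\ge0}e^{-ub}\Big((1-e^{-t})P(z-bx_0)-e^{-t}\nabla P(z-bx_0)\Big).
\]

Lemma~\ref{L:Q}(1) gives $v(t)\beta^2\ll Q$, that is, $|\Lambda x_0|\ll t$. So we may assume that $\Lambda x_0/t\to\omega\in\R^2$. In case (II), $t\sigma\to\infty$ by \eqref{E:bounded}. In case (I) we have $t\asymp s$, and Lemma~\ref{L:Q}(2) gives $\sigma_1\asymp s^{-3/2}$, $\sigma\asymp s^{-1}$, and $\lambda\ll s^{1/2}$. We may thus assume that $1/(t\sigma)\to\tau\in[0,\infty)$, where
\begin{equation}\label{E:alt}
\tau=0\qquad\text{or}\qquad\omega=(0,\omega_2)\text{ with }\omega_2>0.
\end{equation}

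We need decay in $b$. Keep $s$ and replace $t$ by $t^\pm:=t\pm t/(4R)$. Setting (b) and \eqref{E:H} persist. For $x\in\cX$ we have $\eps_x\ge t$, and $\eps_x$ changes by at most $t/4$. So $v_x$, $\sigma$, and $\kappa$ change by bounded factors. By Proposition~\ref{P:llt}(1), the new measures satisfy $|P^\pm|\ll\kappa$ and $|\nabla P^\pm|\ll\kappa/\sigma\ll\kappa t$.

The positive integers $\nu R-j$, for $x\in\cX$, take each value at most twice. Since $\eps_x\ge(\nu R-j)t$, we get $\sum_{x\in\cX}j^2v_x\ll R^2/t^2$. Writing $\bar z=(\bar n,\bar m)$, Taylor's formula therefore gives
\[
\log G(e^{t^\pm};e^{-s})-\log G(e^t;e^{-s})=(t^\pm-t)\bar m+O(1).
\]
Hence $P(n',m')=B^\pm e^{\mp t(m'-\bar m)/(4R)}P^\pm(n',m')$, where $B^\pm\asymp1$ does not depend on $(n',m')$. With $y_b:=t(\mu(u)-b)$, the better choice of sign yields
\[
|P(z-bx_0)|\ll\kappa e^{-|y_b|/4},\qquad|\nabla P(z-bx_0)|\ll\kappa te^{-|y_b|/4}.
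\]

The points $y_b$ have spacing $t\to0$ and descend from $t\mu(u)\to\infty$. For bounded $y_b$ we have $e^{-ub}\to e^{-1}$ and $\Lambda(z-bx_0-\bar z)=y_b\omega+o(1)$. Proposition~\ref{P:llt}(2) and dominated convergence give
\[
\Sigma\longrightarrow e^{-1}\int_\R\big(f(y\omega)-\tau(\partial_2f)(y\omega)\big)\,dy.
\]
By \eqref{E:alt}, the second term is either zero or the derivative of a function vanishing at $\pm\infty$. The limit is therefore $e^{-1}\int_\R f(y\omega)\,dy>0$. This contradicts \eqref{E:bad}.

Every sequence has a subsequence covered by Step 3 or Step 4, so the theorem follows.\qed

\subsection{Proof of Theorem~\ref{T:uni}}

Let $D=D(2)$ and $n\ge5$. By Theorem~\ref{T:main} we only need $c(m,n)\ge c(m+1,n)$ for $\Delta<D$. For both families $R-1\in S$ and $\{5,\dots,R\}\subset S$. So Lemma~\ref{L:ends} gives this inequality if $n\ge D$ or $R\ge D+5$. As $R>k/2$, we may take $K=2D+10$.

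It remains to show that $c(1,4)<c(2,4)$ for large $R$. For a symmetric Laurent polynomial $g$, let $\partial g(m):=[\zeta^m]g-[\zeta^{m+1}]g$. For $m\ge0$ this is the coefficient of $V_m$ in $g$, and products are computed by $V_aV_b=V_{|a-b|}+\dots+V_{a+b}$. Below, $m$ is fixed and $R$ is large. Put $\iota:=1$ if $R$ is even and $\iota:=0$ otherwise.

Define $H_n$ by $\sum H_nx^n=\prod_{|j|\le R}(1-\zeta^jx)^{-1}$. By the Cayley--Sylvester theorem and Hermite reciprocity, $\partial H_n(m)$ is the dimension of the space of covariants of degree $2R$ and order $2m$ of a binary form of degree $n$. These are classical for $n\le4$ \cite{GY}. For the quadratic, the generators have degrees and orders $(1,2)$ and $(2,0)$. For the cubic they have $(1,3)$, $(2,2)$, $(4,0)$, and $(3,3)$, with a single relation expressing the square of the last. For the quartic they have orders $0$, $4$, and $6$. Hence $\partial H_2(m)$ is $1$ for even $m$ and $0$ for odd $m$, and
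\[
\partial H_3(0)=\partial H_3(2)=\iota,\qquad\partial H_3(1)=1-\iota,\qquad\partial H_3(5)=2-\iota,\qquad\partial H_4(1)=0.
\]
For even $k$, Jacobi's triple product identity gives, modulo $q^5$,
\begin{multline*}
\cA_k=:\sum A_nq^n\equiv(1-V_1q+V_2q^3)\Big(1+H_1q+(H_2+H_1)q^2+(H_3+H_1^2+H_1)q^3\\
+(H_4+H_2H_1+H_2+H_1^2+H_1)q^4\Big).
\end{multline*}
We find that $A_1=V_R-V_1$, $\partial A_2(m)=\partial H_2(m)$, and
\[
\partial A_3(1)=-\iota,\qquad\partial A_3(2)=1+\iota,\qquad\partial A_3(5)=1-\iota,\qquad\partial A_4(1)=-1-2\iota.
\]
The series $\sum B_nq^n$ of type $\cB$ with the same $R$ and $\delta=0$ is obtained on multiplying by
\[
(\zeta^4q)_\infty(\zeta^{-4}q)_\infty\equiv1-Yq+(1-Y)q^2+(Y^2-Y)q^3+(Y-1)^2q^4,\qquad Y:=\zeta^4+\zeta^{-4}.
\]
Using $\partial(Yg)(m)=\partial g(m-4)+\partial g(m+4)$ and $\partial g(-1-m)=-\partial g(m)$, we get $\partial B_2(1)=0$, $\partial B_3(1)=-\iota$, and $\partial B_4(1)=-2$. For odd $k$ we multiply further by $(q)_\infty\equiv1-q-q^2$. This turns $c(1,4)-c(2,4)$ into $-1-\iota$ for type $\cA$ and $\iota-2$ for type $\cB$. All four values are negative.\qed

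\subsection{Proof of Theorem~\ref{T:stanton}}

Each $k$ admits only finitely many $\ell$ in \eqref{E:cong}. For $n\ge5$ the claim thus follows from Theorem~\ref{T:uni} and Lemma~\ref{L:quot}. Factoring $24n+h$ shows that \eqref{E:cong} has no solution with $n\le2$.

So let $n\in\{3,4\}$, which forces $\ell\le110$, and let $R$ be large. Proposition~\ref{P:small} and Lemma~\ref{L:ends}(2) give $c(m,n)\ge c(m+1,n)$ for all $m\ge R$. Hence the sums in Lemma~\ref{L:quot} are non-negative for $m\ge R$. By Lemma~\ref{L:err}, estimate \eqref{E:compare} with $t=0$ holds for every $m$. For $0\le m<R$ it gives
\[
n!\sum_{j\ge0}\big(c(m+j\ell,n)-c(m+j\ell+1,n)\big)=\sum_{j\ge0}N_n'(m+j\ell)+O(R^{n-2}\log R).
\]
All terms of the last sum are non-negative. By Lemma~\ref{L:N}(1), those with $R\le m+j\ell\le2R$ are at least $N_n(2R)/(nR)\gg R^{n-2}$. The sum is therefore $\gg R^{n-1}$, and the right-hand side is positive for large $R$.\qed

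\subsection{Proof of Theorem~\ref{T:mod}}

Take $D$ from Theorem~\ref{T:main} and $\gamma$ from Lemma~\ref{L:ends}(1). For each $0\le\Delta<D$, choose $\gamma(\Delta)$ integers $\Delta'\ge D$ with $\Delta'\equiv\Delta\pmod\ell$, in such a way that all chosen integers are distinct. Let $M(y)$ be the sum of the corresponding binomials $y^{\Delta'}-y^\Delta$. Then $y^\ell-1$ divides $M$.

Let $n\ge\max(5,\deg M)$ and $0\le\Delta\le nR$. The coefficient of $\zeta^{nR-\Delta}$ in $F_n^*$ is $0$ if $\Delta<D$, and otherwise it is $c(nR-\Delta,n)$ or $c(nR-\Delta,n)+1$. For $\Delta\ge D-1$ the integers $c(nR-\Delta,n)$ increase strictly, starting from $\gamma(D-1)\ge0$. Thus $F_n^*$ is unimodal. Since $F_n^*\equiv F_n\pmod{\Phi_\ell}$, Lemma~\ref{L:quot} completes the proof.\qed

\section{Questions for further work}\label{S:quest}

\begin{enumerate}
\item Can Proposition~\ref{P:llt} be made explicit enough to bring the remaining cases of Conjecture~\ref{C:BGRT} within reach of a computer?
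\item Is $c(m,n)$ log-concave in $m$ for $n\ge5$ and $|m|\le na_1-D$, with $D$ depending only on the number of gaps? This would be a uniform colored analogue of \cite{MS,MSZ}.
\item How fast must $D(w)$ grow with $w$?
\end{enumerate}

\end{document}
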